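\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[mathcal]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{House rules for coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\coh}{\operatorname{coh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Spec}{\operatorname{Spec}}
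\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\Db}{\mathbf D^{\mathrm b}}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\calH{\mathcal H}
\def\calK{\mathcal K}
\def\calL{\mathcal L}
\def\calO{\mathcal O}
\def\fra{\mathfrak a}
\def\frm{\mathfrak m}
\def\frp{\mathfrak p}
\def\frq{\mathfrak q}

\begin{document}


\begin{abstract}
  We give necessary and sufficient conditions for an abelian category
  over a field to be equivalent to the category of coherent sheaves on
  a proper scheme. The conditions involve neither a tensor product nor
  an ample sequence, and the scheme may be singular, non-reduced,
  non-projective, and of any dimension. In the presence of Serre
  duality, three conditions single out the regular proper schemes.
\end{abstract}

\maketitle

\section{Introduction}

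Fix a field $k$; all categories and functors are $k$-linear. A
\emph{noetherian category} is an essentially small abelian category in
which every object satisfies the ascending chain condition on
subobjects. It is \emph{Ext-finite} if all spaces $\Ext^i(F,G)$ are
finite dimensional. An object is \emph{local} if it has exactly one
maximal subobject.

The category $\coh X$ of coherent sheaves on a proper $k$-scheme is
noetherian and Ext-finite, and Gabriel showed that it determines $X$
\cite[VI]{Ga1962}. Our main result says which categories arise in this
way.

\begin{thm}\label{th:main}
  An Ext-finite noetherian category is equivalent to the category of
  coherent sheaves on a proper $k$-scheme if and only if it satisfies
  the following conditions.
  \begin{enumerate}
  \item[(C1)] Every Serre subcategory is closed under essential
    extensions.
  \item[(C2)] There is an object $M$, having no quotient $S\oplus S$
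    with $S$ simple, such that each object is a quotient of a finite
    direct sum of subobjects of $M$.
  \item[(C3)] Each local object of finite length has a commutative
    endomorphism ring.
  \item[(C4)] There are an object $G$ and an integer $n$ such that each
    object $F\neq 0$ satisfies $\Ext^i(G,F)\neq 0$ for some $i\le n$.
  \end{enumerate}
  The equivalence can then be chosen to take $M$ to the structure
  sheaf.
\end{thm}

The model for this statement is Krause's characterisation of the length
categories that are categories of representations of a poset, that is,
of sheaves on a finite $T_0$-space \cite{Kr2026}. He points out the
analogy with Gabriel's theorem, and (C1)--(C3) are counterparts of his
three `house rules'. Krause forbids oriented cycles in the ext-quiver,
while (C1) says for a length category that all arrows are loops. He
asks for an object $M$ without subquotients $S\oplus S$ such that each
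object is a subquotient of some $M^r$; this becomes (C2). His third
rule, that endomorphisms of simple objects are central, becomes (C3).
Condition (C4) is automatic for a length category with finitely many
simple objects. In general it rules out spaces such as the plane blown
up in infinitely many points; see Example~\ref{ex:blowup}.

Gabriel's theorem has been extended to quasi-separated schemes and to
algebraic spaces \cite{Br2014,CG2015}, but these results start from a
category that is known to be geometric. The recognition theorems we
are aware of are of two kinds. Those of Artin and Zhang \cite{AZ1994},
Polishchuk \cite{Po2005} and Krause \cite{Kr2023} take an ample
autoequivalence or an ample sequence as input and produce a
non-commutative projective scheme. Those of Lenzing \cite{Le1997} and
of Reiten and Van den Bergh \cite{RV2002} need no polarisation, but
they concern hereditary categories, so dimension one. In
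Theorem~\ref{th:main} there is no polarisation, no bound on the
dimension, and no finitely generated algebra among the data. The
existence of an affine open cover is part of the conclusion.

Reiten and Van den Bergh work with Ext-finite noetherian categories
$\A$ having \emph{Serre duality}. This means that $\Db(\A)$ has an
autoequivalence $\mathbb S$ with natural isomorphisms
$\Hom(F,G)^*\cong\Hom(G,\mathbb SF)$, where $(-)^*=\Hom_k(-,k)$. In
this setting three rules suffice, in every dimension.

\begin{thm}\label{th:serre}
  An Ext-finite noetherian category is equivalent to the category of
  coherent sheaves on a regular proper $k$-scheme if and only if it has
  Serre duality and satisfies \emph{(C1)--(C3)}.
\end{thm}

For varieties over an algebraically closed field one need not assume
any commutativity. We write $\rad M=0$ if no non-zero subobject of $M$
lies in all maximal subobjects.

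\begin{cor}\label{co:variety}
  Let $k$ be algebraically closed and $\A$ an Ext-finite noetherian
  category.
  \begin{enumerate}
  \item We have $\A\simeq\coh X$ for a reduced proper scheme $X$ if and
    only if \emph{(C1)}, \emph{(C2)} and \emph{(C4)} hold, with
    $\rad M=0$.
  \item We have $\A\simeq\coh X$ for a smooth proper scheme $X$ if and
    only if $\A$ has Serre duality and \emph{(C1)} and \emph{(C2)}
    hold, with $\rad M=0$.
  \end{enumerate}
\end{cor}

The proof of Theorem~\ref{th:main} has two parts. First, (C1)--(C3)
identify the category with $\coh X$ for a locally ringed space $X$ that
looks like a scheme on the generisations of each point. Such a space
need not have any non-empty affine open subset. The second part is an
algebraicity theorem. Ext-finiteness yields a theorem on formal
functions for $X$, and with it a map from a neighbourhood of any closed
point to an affine scheme of finite type. The fibres of this map are
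connected, and (C4) forces them to be points. In the last section the
same conclusion is drawn from Serre duality.

\section{Proofs}

In the first three subsections $\A$ is a noetherian category satisfying
(C1) and (C2); it need not be Ext-finite. We put $\G=\Ind\A$ and use
the following standard facts; see \cite{Ga1962} for the general theory.

The category $\G$ is a locally noetherian Grothendieck category and its
noetherian objects form $\A$. The injective objects are the direct sums
of indecomposable injective objects. For $F\in\A$ the functors
$\Ext^i(F,-)$ preserve directed colimits, and $\Db(\A)$ is the
subcategory of $\Db(\G)$ of complexes with cohomology in $\A$. For a
localising subcategory $\calL$ we have
$\G/\calL=\Ind(\A/(\A\cap\calL))$. The injective objects of $\G/\calL$
identify with those injective objects $E\in\G$ that have no non-zero
subobject in $\calL$, and for these the quotient functor does not
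change $\Hom(-,E)$.

\subsection*{Supports}

Let $(E_x)_{x\in X}$ represent the isomorphism classes of
indecomposable injective objects of $\G$. For $F\in\G$ set
\[\supp F\coloneqq\{x\in X\mid\Hom(F,E_x)\neq0\}.\]
The middle term of a short exact sequence is supported on the union of
the supports of the end terms. Any subset $U\subseteq X$ gives a
localising subcategory and a quotient category
\[\calL_U\coloneqq\{F\in\G\mid U\cap\supp F=\varnothing\},\qquad
  \G_U\coloneqq\G/\calL_U.\]
We write $\Hom_U$ and $\Ext_U$ for the groups computed in $\G_U$, and
we shorten the index $\{x\}$ to $x$.

\begin{lem}\label{le:supp}
  Let $U\subseteq X$, $F\in\A$, and $G\in\G$.
  \begin{enumerate}
  \item Any essential extension of $G$ has the same support as $G$.
  \item The functor $\G\to\G_U$ preserves injectives, and
    $\Hom_U(F,\bigoplus_jE_{z_j})$ is the direct sum of the
    $\Hom(F,E_{z_j})$ with $U\cap\supp E_{z_j}\neq\varnothing$.
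  \item If $\supp F\cap\supp G\subseteq U$, then
    $\Ext^i(F,G)\iso\Ext^i_U(F,G)$ for all $i\ge0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $G\subseteq G'$ be essential and $G\in\calL_U$. A noetherian
  subobject $N\subseteq G'$ is an essential extension of $N\cap G$, so
  it lies in $\calL_U$ by (C1). Hence $G'\in\calL_U$, and
  $U=X\smallsetminus\supp G$ gives (1). We also see that each $E_z$
  either belongs to $\calL_U$ or has no non-zero subobject in
  $\calL_U$, which gives (2). For (3) take a minimal injective
  resolution of $G$. By (1) its terms are supported in $\supp G$. Thus
  a summand $E_z$ with $\Hom(F,E_z)\neq0$ has $z\in U$, and (2)
  applies.
\end{proof}

\begin{lem}\label{le:cyclic}
  For each $F\in\A$ there is $I\subseteq M$ with $\supp F=\supp M/I$.
\end{lem}
\begin{proof}
  By (C2) the object $F$ has a finite filtration whose factors are
  subquotients of $M$. Since
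  $\supp M/(I\cap I')=\supp M/I\cup\supp M/I'$, we may assume $F=J/J'$
  with $J'\subseteq J\subseteq M$. Choose $I\subseteq M$ maximal subject
  to $I\cap J=J'$. Then $F$ is essential in $M/I$, and
  Lemma~\ref{le:supp} applies.
\end{proof}

\subsection*{Local rings}

For modules the next observation goes back to Orzech and Djokovi\'c
\cite{Or1971,Dj1973}.

\begin{lem}\label{le:orzech}
  Let $N$ be a noetherian object and $J\subseteq N$. Then every
  epimorphism $f\colon J\to N$ is invertible.
\end{lem}
\begin{proof}
  Set $K_0=0$ and $K_{i+1}=f^{-1}(K_i)$. This is an ascending chain of
  subobjects of $N$, so $K_i=K_{i+1}$ for some $i$. Since
  $f(K_{j+1})=K_j$ for all $j$, it follows that $K_0=K_1$.
\end{proof}

Call $x\in X$ \emph{simple} if $E_x$ is the injective envelope of a
simple object $S_x$. Then $\supp E_x=\supp S_x=\{x\}$. By (C1), each
noetherian subobject of $E_x^r$ has finite length and all its
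composition factors are isomorphic to $S_x$. Thus for $F\in\A$
\begin{equation}\label{eq:top}
  x\in\supp F\quad\iff\quad S_x\text{ is a quotient of }F.
\end{equation}
For any $x\in X$ we set $\calO_x\coloneqq\End_x(M)$.

\begin{lem}\label{le:proj}
  Let $x$ be simple. Then $\calO_x$ is a right noetherian local ring
  and $\Hom_x(M,-)$ is an equivalence $\G_x\iso\Mod\calO_x$.
\end{lem}
\begin{proof}
  We work in the category $\A_x$ of noetherian objects of $\G_x$. By
  \eqref{eq:top} each non-zero object has the quotient $S_x$, which is
  therefore the only simple object. By (C2) it is a subquotient of $M$,
  so $M\neq0$ in $\A_x$. Two distinct maximal subobjects of $M$ would
  give an epimorphism $M\to S_x\oplus S_x$ in $\A_x$. By
  Lemma~\ref{le:supp}(3) it comes from a morphism in $\A$, whose
  cokernel is a quotient of $S_x\oplus S_x$ in $\calL_x$, hence zero.
  This contradicts (C2). So $M$ is local in $\A_x$.

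  Let $F\to M$ be an epimorphism in $\A_x$. By (C2) there are
  $J\subseteq M$ and $J\to F$ such that the composite $J\to F\to M$ does
  not factor through the maximal subobject of $M$. This composite is an
  epimorphism, hence invertible by Lemma~\ref{le:orzech}. Thus $F\to M$
  splits and $M$ is projective. As $M$ maps onto $S_x$, it has a
  non-zero morphism to each non-zero object. So $M$ is a noetherian and
  local projective generator, and the assertion follows.
\end{proof}

\begin{lem}\label{le:comm}
  Condition \emph{(C3)} holds if and only if $\calO_x$ is commutative
  for all simple $x$. This is the case when $k$ is algebraically
  closed, $\A$ is Ext-finite, and $\rad M=0$.
\end{lem}
\begin{proof}
  Assume (C3) and let $\frm$ be the maximal ideal of $\calO_x$. The
  module $E_x$ is a cogenerator, hence faithful, and it is a union of
  submodules of finite length. Thus $\bigcap_d\frm^d=0$. For $d\ge1$
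  embed $\calO_x/\frm^d$ into some $E_x^r$. The resulting morphism
  $M\to E_x^r$ comes from a morphism in $\G$. Its image $T$ has finite
  length with all composition factors $S_x$, so it is local by (C2).
  Lemma~\ref{le:supp}(3) gives $\End(T)\cong\calO_x/\frm^d$. Hence all
  these rings are commutative, and so is $\calO_x$.

  Conversely, let $T$ be local of finite length with top $S_x$. By
  \eqref{eq:top} it has no other composition factors. So $T$ becomes a
  cyclic $\calO_x$-module, with the same endomorphism ring. This ring
  is commutative if $\calO_x$ is.

  For the last assertion let $a,b\in\calO_x$. Writing them as fractions
  and using Lemma~\ref{le:cyclic}, we find $J\subseteq M$ such that
  $U=X\smallsetminus\supp M/J$ contains $x$ and $a,b$ lift to
  $\End_U(M)$. Let $I\subseteq M$ represent the image of $ab-ba$ in
  $\G_U$. For simple $y$ we have $\End(S_y)=k$, so $\Hom(M,S_y)$ is one
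  dimensional, say with basis $p_y$. If $y\in U$, then this space equals
  $\Hom_U(M,S_y)$ and $\End_U(M)$ acts on it by scalars; hence
  $p_y(I)=0$. If $y\notin U$, then $p_y(J)=0$ by \eqref{eq:top}. So
  $I\cap J$ lies in all maximal subobjects of $M$ and is zero. Then $I$
  embeds into $M/J$, so it vanishes in $\G_U$. Thus $ab=ba$.
\end{proof}

From now on we assume (C3) as well.

\begin{lem}\label{le:stalk}
  For every $x\in X$ the ring $\calO_x$ is commutative noetherian
  local, and $F\mapsto F_x\coloneqq\Hom_x(M,F)$ is an equivalence
  $\G_x\iso\Mod\calO_x$. There is a bijection
  \[\{y\in X\mid x\in\supp E_y\}\lto\Spec\calO_x,\qquad y\mapsto\frq_y,\]
  such that $(E_y)_x$ is the injective envelope of $\calO_x/\frq_y$ and
  the quotient functor $\G_x\to\G_y$ is localisation at $\frq_y$.
\end{lem}
\begin{proof}
  Suppose the first assertion holds for $x$. The indecomposable
  injectives of $\G_x$ are the $E_y$ with $x\in\supp E_y$, so Matlis'
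  classification of injective modules gives the bijection. Such an
  $E_y$ has no non-zero subobject in $\calL_x$, and therefore
  $\calL_x\subseteq\calL_y$. The image of $\calL_y$ in $\Mod\calO_x$
  consists of the modules without non-zero morphisms to $(E_y)_x$, that
  is, of the modules vanishing at $\frq_y$. This proves the second
  assertion for $x$, and also the first one for $y$.

  The first assertion holds for simple $x$ by Lemmas~\ref{le:proj} and
  \ref{le:comm}. It follows for all $y$, since $E_y$ has a simple
  subquotient $S_x$ and then $x\in\supp E_y$.
\end{proof}

\subsection*{The ringed space}

For a sheaf of ideals $I$ on a ringed space $(X,\calO)$ we write $V(I)$
for the support of $\calO/I$.

\begin{defn}\label{de:pseudo}
  A \emph{pseudoscheme} is a locally ringed space $(X,\calO)$ over $k$
  with the following properties.
  \begin{enumerate}
  \item[(X1)] The space $X$ is noetherian and $T_0$. The sheaf $\calO$
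    is coherent and the category $\coh X$ of coherent $\calO$-modules
    is noetherian. Each closed subset is a finite union of closures of
    points, and it equals $V(I)$ for a coherent ideal $I$.
  \item[(X2)] Each stalk $\calO_x$ is noetherian. Sending a
    generisation $y$ of $x$ to the inverse image $\frq_y$ of the
    maximal ideal under $\calO_x\to\calO_y$ gives a bijection onto
    $\Spec\calO_x$, and $\calO_y=(\calO_x)_{\frq_y}$.
  \item[(X3)] Each $a\in\calO_x$ is a \emph{fraction}: there are
    $F\in\coh X$ and $\iota,\phi\colon F\to\calO$ such that $\iota_x$
    is invertible and $a=\phi_x\iota_x^{-1}(1)$.
  \end{enumerate}
\end{defn}

We note two consequences of (X2). For generisations $y,z$ of $x$ we
have $z\in\overline{\{y\}}$ if and only if $\frq_y\subseteq\frq_z$, as
one sees by applying (X2) at $x$ and at $z$. Also, a coherent sheaf
$\F$ satisfies $\F_y=(\F_x)_{\frq_y}$. So $\F_x$ has finite length if
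and only if no proper generisation of $x$ lies in the support of $\F$.

The idea of building sheaves on the set of indecomposable injectives
from (C1) is Gabriel's \cite[VI]{Ga1962}; see \cite{AS2022} for a
recent treatment.

\begin{prop}\label{pr:space}
  The set $X$ carries the structure of a pseudoscheme with stalks
  $\calO_x$, and there is an equivalence $\A\iso\coh X$,
  $F\mapsto\tilde F$, such that
  \[\tilde M=\calO,\qquad\tilde F_x=F_x,\qquad
    H^i(X,\tilde F)\cong\Ext^i(M,F).\]
\end{prop}
\begin{proof}
  \emph{The topology.} For $I\subseteq M$ set
  $V(I)=\supp M/I=\{x\mid I_x\neq\calO_x\}$. As the rings $\calO_x$ are
  local, we have $V(\sum_jI_j)=\bigcap_jV(I_j)$ and
  $V(I\cap J)=V(I)\cup V(J)$. So these are the closed sets of a
  topology. It is noetherian, because for each closed $Z$ there is a
  largest $I$ with $V(I)\supseteq Z$, and then $V(I)=Z$. By
  Lemma~\ref{le:cyclic} the closed sets are precisely the supports of
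  objects of $\A$.

  By Lemma~\ref{le:supp}(1), $E_z$ has the same support as each of its
  non-zero noetherian subobjects. So $\supp E_z$ is closed, and it lies
  in $\supp F$ whenever $z\in\supp F$. Hence
  $\supp E_z=\overline{\{z\}}$. Passing from $F\in\A$ to its injective
  envelope shows that $\supp F$ is a finite union of such closures. If
  $x$ and $y$ have the same closure, then $\calL_x=\calL_y$, and
  Lemma~\ref{le:stalk} gives $x=y$.

  \emph{The sheaves.} For $F\in\A$ and $G\in\G$ consider the presheaf
  \[\calH(F,G)\colon U\longmapsto\Hom_U(F,G).\]
  An open set meets $\overline{\{z\}}$ if and only if it contains $z$.
  So by Lemma~\ref{le:supp}(2), $\calH(F,E_z)$ is the skyscraper sheaf
  at $z$ with value $\Hom(F,E_z)$, and for injective $G$ the presheaf
  $\calH(F,G)$ is a direct sum of such skyscrapers. Since $X$ is
  noetherian, it is a flasque sheaf. Its stalk at $x$ is $\Hom_x(F,G)$,
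  by the same lemma. By left exactness, $\calH(F,G)$ is a sheaf with
  stalks $\Hom_x(F,G)$ for every $G$.

  Set $\calO=\calH(M,M)$ and $\tilde G=\calH(M,G)$. Lemma~\ref{le:stalk}
  shows that $(X,\calO)$ is a locally ringed space satisfying (X2), and
  that $G\mapsto\tilde G$ is exact and preserves colimits. Injective
  resolutions are sent to flasque resolutions, so
  $H^i(X,\tilde G)\cong\Ext^i(M,G)$.

  \emph{Coherence and full faithfulness.} Let $F\in\A$. A morphism
  $\calO^r|_U\to\tilde F|_U$ is the same as a morphism $M^r\to F$ in
  $\G_U$. Its kernel and cokernel are represented by objects of $\A$,
  and these have closed support. Looking at the cokernel, we see that
  generators of $F_x$ generate $\tilde F$ near $x$. So $\tilde F$ is of
  finite type. Applying this to the kernel shows that $\tilde F$ is
  coherent. The canonical morphism
  $\calH(F,G)\to\calH om_\calO(\tilde F,\tilde G)$ is therefore given
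  at $x$ by the bijection $\Hom_x(F,G)\to\Hom_{\calO_x}(F_x,G_x)$.
  Taking global sections, we find that $\A\to\coh X$ is fully faithful.

  \emph{Essential surjectivity.} Let $\F$ be coherent. Among all
  morphisms $\F\to\tilde N$ with $N\in\A$ choose one whose kernel
  $\calK$ has minimal support. Suppose $\calK\neq0$ and let $z$ be the
  generic point of a component of its support. Then $\calK_z$ has
  finite length, so it embeds into the injective module $(E_z)_z^r$ for
  some $r$. This embedding extends to $\F_z$. As $\tilde E_z$ is a
  skyscraper sheaf, we obtain a morphism $\F\to\tilde E_z^r$ that is
  injective on $\calK_z$. It factors through $\tilde N'$ for a
  noetherian subobject $N'\subseteq E_z^r$, because $\F$ is of finite
  type and $X$ is quasi-compact. The kernel of
  $\F\to\tilde N\oplus\tilde N'$ has smaller support than $\calK$, a
  contradiction. So $\F$ embeds into some $\tilde N$, and the same is
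  true for the cokernel. Thus $\F$ is the kernel of a morphism coming
  from $\A$, and it lies in the essential image.

  Now (X1) is clear, and (X3) is the calculus of fractions in
  $\A/(\A\cap\calL_x)$.
\end{proof}

\subsection*{Formal functions}

In the next three subsections $X$ is a pseudoscheme with \emph{finite
  cohomology}. By this we mean that $H^i(F)\coloneqq H^i(X,F)$ is
finite dimensional for all $i$ and all $F\in\coh X$. For a coherent
ideal $I$ the closed subspace $(V(I),\calO/I)$ is again a pseudoscheme
with finite cohomology; to get (X3) one tensors a fraction with
$\calO/I$. Taking $V(I)=\{x\}$, we see that the residue field $k(x)$ of
a closed point is finite over $k$.

Call an $\calO$-module \emph{quasi-coherent} if it is a directed
colimit of coherent ones. Since $X$ is noetherian, cohomology and the
functors $\Hom(F,-)$ for coherent $F$ preserve directed colimits. So
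the quasi-coherent sheaves form the category $\Ind(\coh X)$, and its
inclusion into the category of $\calO$-modules is exact.

Let $R$ be a finitely generated commutative $k$-algebra. An
\emph{$R$-sheaf} is a quasi-coherent sheaf $N$ with an algebra
homomorphism $R\to\End(N)$. It is \emph{finitely generated} if it is a
quotient of $F\otimes_kR$ for a coherent $F$. Hilbert's basis theorem
holds with its usual proof: an $R$-subsheaf of a finitely generated
$R$-sheaf is finitely generated \cite[B5]{AZ2001}.

\begin{lem}\label{le:finite}
  If $N$ is a finitely generated $R$-sheaf, then $H^i(N)$ is a finitely
  generated $R$-module.
\end{lem}
\begin{proof}
  Suppose first that $R=k[t_1,\ldots,t_r]$ with its standard grading
  and that $N$ is graded, in degrees $\ge0$. We use induction on $r$,
  and the case $r=0$ is our hypothesis on $X$. Put $t=t_r$. The
  $t$-power torsion of $N$ is finitely generated, so it has a finite
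  filtration whose factors are finitely generated over $R/(t)$. By the
  long exact cohomology sequence we may thus assume that $t$ is a
  monomorphism on $N$. Then $H^i(N)/tH^i(N)$ embeds into $H^i(N/tN)$
  and is finitely generated by induction. As $H^i(N)$ lives in degrees
  $\ge0$, it is finitely generated by the graded Nakayama lemma.

  In general we may still assume $R=k[t_1,\ldots,t_r]$. Choose a
  coherent $N_0\subseteq N$ that generates $N$, and let $N_d$ be the
  sum of its images under the monomials of degree $\le d$. Then
  $\bigoplus_dN_d$ is a finitely generated graded
  $k[t_0,\ldots,t_r]$-sheaf, where $t_0$ acts via the inclusions. Now
  $H^i(N)$ is the colimit of the $H^i(N_d)$, so it is the cokernel of
  $t_0-1$ on $H^i(\bigoplus_dN_d)$.
\end{proof}

Given this lemma, Grothendieck's proof of the theorem on formal
functions \cite[4.1.7]{EGA3} applies. We include it for completeness.

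\begin{lem}\label{le:formal}
  Let $N$ be a finitely generated $R$-sheaf and $\fra\subseteq R$ an
  ideal. Then the $\fra$-adic completion of $H^i(N)$ is canonically
  isomorphic to $\lim_dH^i(N/\fra^dN)$.
\end{lem}
\begin{proof}
  By Lemma~\ref{le:finite} the graded module
  $\bigoplus_dH^i(\fra^dN)$ is finitely generated over the Rees algebra
  $\bigoplus_d\fra^d$. Let $P^i_d$ be the image and $Q^i_d$ the kernel
  of $H^i(\fra^dN)\to H^i(N)$. Then $\bigoplus_dP^i_d$ and
  $\bigoplus_dQ^i_d$ are finitely generated as well. Hence the $P^i_d$
  define the $\fra$-adic topology on $H^i(N)$, and for $d\gg0$ the
  transition map $Q^i_{2d}\to Q^i_d$ has image $\fra^dQ^i_d$. This
  image is zero, since $Q^i_d$ is a quotient of $H^{i-1}(N/\fra^dN)$.
  It remains to take the limit of the exact sequences
  \[0\lto H^i(N)/P^i_d\lto H^i(N/\fra^dN)\lto Q^{i+1}_d\lto0.\qedhere\]
\end{proof}

\subsection*{Affine charts}

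Fix a closed point $x\in X$ and an open neighbourhood $W$. Choose
generators $f_1,\ldots,f_r$ of the maximal ideal of $\calO_x$ and write
$f_j$ as a fraction, using $\iota_j,\phi_j\colon F_j\to\calO$. Let
$U\subseteq W$ be an open neighbourhood of $x$ on which all $\iota_j$
are invertible, so that $f_j$ extends to a section over $U$. Put
$R=k[t_1,\ldots,t_r]$ and define a sheaf of $\calO$-algebras $B$ by the
exact sequence
\[\bigoplus_jF_j\otimes_kR\xrightarrow{\ (t_j\iota_j-\phi_j)\ }
  \calO\otimes_kR\lto B\lto0.\]
Then $B|_U=\calO|_U$, with $t_j$ acting as $f_j$. Geometrically, $B$
describes a closed subspace of $X\times\mathbb A^r$ that agrees over
$U$ with the graph of $(f_1,\ldots,f_r)$. By Lemma~\ref{le:finite}
\[C\coloneqq H^0(B)\]
is a finitely generated $k$-algebra, and $H^i(F\otimes B)$ is a
finitely generated $C$-module for each coherent $F$. Restriction
$C\to\calO(U)$ gives a morphism of locally ringed spaces
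\[\pi\colon U\lto\Spec C,\]
and $\frp\coloneqq\pi(x)$ is a maximal ideal since $k(x)$ is finite
over $k$.

For a maximal ideal $\frq\subseteq C$ the sheaf $B/\frq B$ is coherent.
So its support
\[X_\frq\coloneqq\supp B/\frq B\]
is closed in $X$, and $X_\frq\cap U=\pi^{-1}(\frq)$. We call $\frq$
\emph{good} if $X_\frq$ consists of a single point and this point lies
in $U$.

\begin{lem}\label{le:fibre}
  Let $\frq$ denote a maximal ideal of $C$.
  \begin{enumerate}
  \item The set $X_\frq$ is non-empty and connected.
  \item Let $\frq$ be good, $X_\frq=\{y\}$, and $F$ coherent. Then the
    map $H^0(F\otimes B)_\frq\to F_y$ induces an isomorphism between
    the completions, and $H^i(F\otimes B)_\frq=0$ for $i>0$.
  \item The ideal $\frp$ is good.
  \item There is $c\in C\smallsetminus\frp$ such that
    $X_\frq\subseteq U$ whenever $c\notin\frq$.
  \end{enumerate}
\end{lem}
\begin{proof}
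  (1) By Lemma~\ref{le:formal} the ring $\lim_dH^0(B/\frq^dB)$ is the
  completion of $C_\frq$, so it is local and in particular non-zero.
  All $B/\frq^dB$ with $d\ge1$ have support $X_\frq$. A decomposition of
  $X_\frq$ into two disjoint non-empty closed sets would thus give a
  non-trivial idempotent in a local ring.

  (2) Put $N=F\otimes B$. Then $N/\frq^dN$ is the skyscraper sheaf at
  the closed point $y$ with value $F_y/\frq^dF_y$. By (X2) the ring
  $\calO_y/\frq\calO_y$ has finite length, so $\frq\calO_y$ defines the
  usual topology on $F_y$. Now apply Lemma~\ref{le:formal}.

  (3) As $\frp$ contains the $t_j$, the stalk of $B/\frp B$ at $x$ is
  $k(x)$. Hence no proper generisation of $x$ lies in $X_\frp$. By (X1)
  the closed point $x$ is isolated in $X_\frp$, and (1) gives
  $X_\frp=\{x\}$.

  (4) Write $X\smallsetminus U=V(I)$. Applying (2) and (3) to
  $F=\calO/I$ gives $H^0(B/IB)_\frp=0$. So some $c\notin\frp$ is a
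  section of $IB$. If $c\notin\frq$, then $c$ acts invertibly on
  $B/\frq B$, whence $B/\frq B=I(B/\frq B)$. By Nakayama's lemma
  $X_\frq$ does not meet $V(I)$.
\end{proof}

\begin{prop}\label{pr:chart}
  Let $c\in C\smallsetminus\frp$ and suppose that all maximal ideals
  not containing $c$ are good. Then $\pi$ induces an isomorphism from
  the open neighbourhood $V=\pi^{-1}(\Spec C_c)$ of $x$ onto
  $\Spec C_c$.
\end{prop}
\begin{proof}
  Let $\frq$ be a maximal ideal with $c\notin\frq$, and let
  $X_\frq=\{y\}$. We make two claims.

  First, $C_\frq\to\calO_y$ is bijective. It is injective since it
  becomes bijective after completion. Write $a\in\calO_y$ as a
  fraction, using $\iota,\phi\colon F\to\calO$. By
  Lemma~\ref{le:fibre}(2) the homomorphism
  $H^0(F\otimes B)_\frq\to C_\frq$ induced by $\iota$ becomes bijective
  after completion. Both modules are finitely generated, so it is
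  bijective. If $s$ is the preimage of $1$, then $\phi(s)\in C_\frq$ is
  mapped to $a$.

  Second, each $z\in V$ with $\pi(z)\subseteq\frq$ is a generisation of
  $y$. Write $\overline{\{z\}}=V(J)$. The homomorphism $C\to k(z)$
  factors through the ring $H^0(B/JB)$. So this ring does not vanish
  when localised at $\pi(z)$, and hence not when localised at $\frq$.
  Lemma~\ref{le:fibre}(2) gives $(\calO/J)_y\neq0$, as claimed.

  Together with (X2), the claims show that $\pi$ maps the set
  $\{z\in V\mid\pi(z)\subseteq\frq\}$ bijectively onto $\Spec C_\frq$.
  On this set $\pi$ preserves and reflects specialisation and induces
  isomorphisms of stalks. As $C$ is a Jacobson ring, each prime of
  $C_c$ lies in some $\frq$ as above. Hence $V\to\Spec C_c$ is a
  bijection, induces isomorphisms of all stalks, and takes closures of
  points to closures of points. By (X1) it is a closed map, and
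  therefore an isomorphism.
\end{proof}

\subsection*{Properness}

For separated schemes of finite type it is known that finiteness of
coherent cohomology implies properness; see \cite{GL1973}, and
\cite{Sa2026} for Lipman's relative version. We need the statement
without separatedness.

\begin{lem}\label{le:proper}
  Suppose each closed point of $X$ has an open neighbourhood that is a
  scheme of finite type over $k$. Then $X$ is a proper scheme.
\end{lem}
\begin{proof}
  Each point specialises to a closed point and $X$ is quasi-compact, so
  $X$ is a scheme of finite type. Let $D=\Spec R$ be a normal integral
  curve over $k$ with function field $K$, and let $d\in D$ be a closed
  point. We claim that each $k$-morphism $\Spec K\to X$ has exactly one
  extension to $\Spec R_d$.

  Let $Y\subseteq X\times D$ be the reduced closure of the graph. It is
  integral with function field $K$, and the $R$-modules
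  $H^i(Y,\calO_Y)$ are finitely generated by Lemma~\ref{le:finite}. The
  local ring of a point of $Y$ over $d$ dominates the valuation ring
  $R_d$, so it equals $R_d$. Hence these points are finite in number,
  say $m$, and they correspond to the extensions in question. The
  scheme $Y\times_D\Spec R_d$ consists of these points and the generic
  point. Resolving its structure sheaf by the constant sheaf $K$ and
  $m$ skyscraper sheaves, we see that its cohomology is that of the
  diagonal map $K\to(K/R_d)^m$. So $H^0=K$ if $m=0$, and
  $H^1\cong(K/R_d)^{m-1}$ if $m\ge1$. Finite generation over $R_d$
  forces $m=1$.

  In a scheme of finite type, any closed point in the boundary of a
  locally closed subset lies on an integral curve whose generic point
  is in that subset. Applying this to the diagonal of $X$ and
  normalising the curve, we deduce from uniqueness that $X$ is
  separated. Applying it to $X$ inside a Nagata compactification, we
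  deduce from existence that $X$ is proper.
\end{proof}

Call an open set $W\subseteq X$ \emph{small} if every closed subset of
$X$ that is contained in $W$ consists of closed points.

\begin{prop}\label{pr:small}
  If each closed point of $X$ has a small open neighbourhood, then $X$
  is a proper scheme.
\end{prop}
\begin{proof}
  Carry out the above construction with $W$ small, and choose $c$ as in
  Lemma~\ref{le:fibre}(4). For $c\notin\frq$ the set $X_\frq$ lies in
  $U\subseteq W$, so by (X1) it is a finite set of closed points. Being
  non-empty and connected, it is a single point. Now apply
  Proposition~\ref{pr:chart} and Lemma~\ref{le:proper}.
\end{proof}

\begin{lem}\label{le:acyclic}
  If an open set $W$ is not small, then there is a coherent sheaf
  $F\neq0$ on $X$ with support in $W$ and $H^i(F)=0$ for all $i$.
\end{lem}
\begin{proof}
  Choose $Y$ minimal among the closed subsets of $X$ that lie in $W$
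  and contain a non-closed point $\eta$. Then $Y=\overline{\{\eta\}}$
  and all its other points are closed. We view $Y=V(I)$ as a
  pseudoscheme with finite cohomology. If $Y$ had only one closed point
  $y$, then $\calO_{Y,y}=H^0(\calO_Y)$ would be finite dimensional,
  although it has a non-maximal prime by (X2). So each closed point of
  $Y$ has a neighbourhood $Y\smallsetminus\{y'\}$ with $y'$ closed, and
  this is small in $Y$. By Proposition~\ref{pr:small}, $Y$ is a proper
  scheme of dimension one.

  Over an algebraic closure of $k$, normalise a reduced irreducible
  component of $Y$. This gives a smooth projective curve, say of genus
  $g$, and a general line bundle of degree $g-1$ on it has no
  cohomology. These data descend to a finite extension of $k$. We
  obtain a finite morphism $\nu\colon D\to Y$ and a line bundle $L$ on
  $D$ without cohomology. Take $F=\nu_*L$.
\end{proof}

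\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $X$ be a proper scheme; we check the conditions for $\coh X$. Let
  $F'\subseteq F$ be essential and $I$ the annihilator of $F'$. The
  Artin--Rees lemma gives $I^dF\cap F'=0$ for $d\gg0$, so $I^dF=0$.
  Thus $F$ and $F'$ have the same support. Membership in a Serre
  subcategory depends only on the support \cite[VI.2]{Ga1962}, and (C1)
  follows. For (C2) take $M=\calO_X$. By Deligne's formula
  \cite[Appendix]{Ha1966}, a section of a coherent sheaf $F$ over
  $X\smallsetminus V(I)$ is induced by a morphism $I^d\to F$ for some
  $d$, and finitely many local sections generate $F$. A local object of
  finite length is a cyclic module over the local ring of a closed
  point, so (C3) holds.

  By \cite[Theorem~3.1.1]{BV2003} there is a perfect complex $P$ such
  that each non-zero coherent $F$ satisfies $\Hom(P,F[i])\neq0$ for
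  some $i$. Since $P$ is perfect and $X$ has finite cohomological
  dimension, necessarily $i\le b$ for a bound $b$ independent of $F$.
  Let $P_j$ be the $j$th cohomology sheaf of $P$, with $P_j=0$ for
  $j>a$. Truncating $P$ shows that $\Ext^{i+j}(P_j,F)\neq0$ for some
  $j\le a$. So (C4) holds with $G=\bigoplus_jP_j$ and $n=a+b$.

  Conversely, let $\A$ be Ext-finite and satisfy (C1)--(C4). By
  Proposition~\ref{pr:space} we may identify $\A$ with $\coh X$ and $M$
  with $\calO$, for a pseudoscheme $X$ with finite cohomology. Let $x$
  be a closed point. As $G$ is coherent, there are an open
  neighbourhood $W$ of $x$ and exact sequences
  \[0\lto G_{j+1}\lto M^{r_j}\lto G_j\lto0\qquad(0\le j\le n)\]
  in $\G_W$ with $G_0=G$. Suppose $W$ is not small and choose $F$ as in
  Lemma~\ref{le:acyclic}. Lemma~\ref{le:supp}(3) gives
  $\Ext^i_W(M,F)\cong H^i(F)=0$ for all $i$. For $i\le n$ we obtain
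  \[\Ext^i(G,F)\cong\Ext^i_W(G_0,F)\cong\Hom_W(G_i,F)
    \subseteq\Hom_W(M^{r_i},F)=0,\]
  contrary to (C4). So $W$ is small, and $X$ is a proper scheme by
  Proposition~\ref{pr:small}.
\end{proof}

\section{Remarks}

We comment on the object $M$ and on the role of each hypothesis.

\begin{rem}
  For a proper scheme $X$ the objects $M\in\coh X$ as in (C2) are
  precisely the line bundles. Indeed, $M$ is free of rank one at each
  closed point by Lemma~\ref{le:proj}, and conversely tensoring with a
  line bundle is an autoequivalence. So the choices of $M$ are
  classified by $H^1(X,\calO_X^\times)$. For a poset the corresponding
  choices are given by $1$-cocycles with values in $k^\times$
  \cite[\S3]{Kr2026}.
\end{rem}

\begin{rem}
  In deducing from (C1)--(C4) that $X$ is a proper scheme, we used
  Lemma~\ref{le:finite} only for $i\le1$ and Lemma~\ref{le:formal} only
  for $i=0$. It is therefore enough to assume that $\Hom(M,F)$ and
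  $\Ext^1(M,F)$ are finite dimensional for all $F$.
\end{rem}

\begin{rem}
  None of (C1)--(C3) can be omitted from Theorem~\ref{th:main}. The
  representations of a finite connected poset with at least two
  elements satisfy all conditions except (C1). The modules over a
  non-commutative finite dimensional local algebra satisfy all except
  (C3). The coherent modules over an Azumaya algebra with non-zero
  Brauer class on a smooth projective complex variety satisfy (C1),
  (C3) and (C4). They do not form the category of coherent sheaves on a
  scheme, because the indecomposable injective at the generic point has
  a non-commutative endomorphism ring.
\end{rem}

The next example explains why (C4) appears. It is a global version of
the infinite affine blowup of Artin, Small and Zhang \cite{ASZ1999};
related spaces occur in \cite{NS2010}. No proof depends on it, and we
only outline the verification.

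\begin{exm}\label{ex:blowup}
  Let $k=\mathbb C$ and $p_m=(m,e^m)\in\mathbb A^2\subseteq\mathbb P^2$
  for $m\ge1$. An algebraic curve contains only finitely many of these
  points. Let $X_m$ be the blowup of $\mathbb P^2$ in $p_1,\ldots,p_m$,
  and let $\A$ be the directed colimit of the categories $\coh X_m$
  along the pullback functors.

  A coherent sheaf on some $X_m$ is locally free near almost all of the
  remaining points. So for any finite collection of sheaves, from some
  stage on, pulling back preserves kernels, cokernels and Ext-groups.
  Thus $\A$ is abelian and Ext-finite. A torsion object and all its
  subobjects are defined on a single $X_m$, and the quotient of $\A$ by
  the torsion objects is the category of finite dimensional vector
  spaces over the function field. From this one deduces that $\A$ is
  noetherian and satisfies (C1) and (C3). Condition (C2) holds because
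  the invertible ideals generate each $\coh X_m$. But for any $G\in\A$
  we have $\Ext^*(G,\calO_E(-1))=0$ when $E$ is the exceptional curve
  over $p_m$ and $m\gg0$. So (C4) fails.
\end{exm}

\section{Serre duality}

In this section we replace (C4) by Serre duality. The point is that a
locally trivial Serre functor turns one-sided orthogonality into
two-sided orthogonality, an idea familiar from \cite{BKR2001}.

Let $\A$ be an Ext-finite noetherian category with Serre duality that
satisfies (C1)--(C3). Using Proposition~\ref{pr:space} we identify $\A$
with $\coh X$ and $\G$ with the quasi-coherent sheaves, for a
pseudoscheme $X$ with finite cohomology. The simple object at a closed
point $x$ is the skyscraper sheaf $k(x)$. Put
$\omega\coloneqq\mathbb S\calO$, so that
\begin{equation}\label{eq:dual}
  \Hom(N,\omega[i])\cong H^{-i}(X,N)^*\qquad(N\in\Db(\A)).
\end{equation}
As $\omega$ is a bounded complex, for $i\gg0$ the functor $H^i(X,-)$
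vanishes on all coherent sheaves, hence on all quasi-coherent ones.

The support of a complex is the union of the supports of its cohomology
sheaves. Truncation extends Lemma~\ref{le:supp}(3) to complexes: if
$N\in\Db(\A)$ is supported in $U$, then
\begin{equation}\label{eq:local}
  \Hom(N,N')\iso\Hom_U(N,N')\qquad(N'\in\Db(\G)).
\end{equation}

\begin{lem}\label{le:omega}
  Let $x$ be a closed point. Then $\calO_x$ is regular, say of
  dimension $d$, and $\omega\cong\calO[d]$ in $\Db(\G_W)$ for some open
  neighbourhood $W$ of $x$.
\end{lem}
\begin{proof}
  By \eqref{eq:local} and Serre duality,
  $\Ext^i_{\calO_x}(k(x),k(x))$ is dual to
  $\Hom(k(x)[i],\mathbb Sk(x))$, which vanishes for $i\gg0$. So
  $\calO_x$ is regular. The self-duality of the Koszul complex,
  together with \eqref{eq:local} and \eqref{eq:dual}, gives
  \[\Tor^{\calO_x}_{d-i}(k(x),\omega_x)\cong
    \Ext^i_{\calO_x}(k(x),\omega_x)\cong H^{-i}(X,k(x))^*.\]
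  This is one dimensional over $k(x)$ for $i=0$ and zero otherwise. So
  the minimal free resolution of $\omega_x$ is $\calO_x[d]$. The
  finitely many non-zero cohomology sheaves of $\omega$ are coherent.
  Hence near $x$ the one in degree $-d$ is free of rank one and the
  others vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:serre}]
  For a regular proper scheme, Serre duality holds by Grothendieck
  duality, and (C1)--(C3) hold by Theorem~\ref{th:main}.

  For the converse fix a closed point $x$ and choose $W$ as in
  Lemma~\ref{le:omega}. Construct $U$, $B$, $C$ and $\frp$ as in the
  subsection on affine charts. By Lemma~\ref{le:fibre} the rings
  $C_\frp$ and $\calO_x$ have the same completion, so $C_\frp$ is
  regular. Moreover, the finitely generated $C$-modules $H^i(B)$ with
  $i>0$ vanish at $\frp$, and almost all of them are zero. The regular
  locus of $\Spec C$ is open. So we can choose $c$ in
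  Lemma~\ref{le:fibre}(4) such that in addition $C_c$ is regular and
  $H^i(B)_c=0$ for all $i>0$. We claim that each maximal ideal $\frq$
  with $c\notin\frq$ is good.

  Put $B_\frq=B\otimes_CC_\frq$, and let $K$ be the Koszul complex with
  coefficients in $B_\frq$ on a regular system of parameters of
  $C_\frq$. Its cohomology sheaves are localisations at $\frq$ of
  finitely generated $C$-sheaves, and they are modules over
  $B/\frq B$. Hence they are coherent and supported in
  $X_\frq\subseteq U$. So $K$ belongs to $\Db(\A)$, and its top
  cohomology sheaf, in degree zero, is $B/\frq B$. The sheaf $B_\frq$
  has global sections $C_\frq$ and no higher cohomology. Therefore
  $H^*(X,K)=C/\frq$, concentrated in degree zero and generated by the
  section $1$ of $B_\frq$.

  Choose a closed point $y\in X_\frq$ and a basis
  $\lambda_1,\ldots,\lambda_e$ of $k(y)$ over $C/\frq$. The composites
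  \[K\lto B/\frq B\lto k(y)\xrightarrow{\ \lambda_j\ }k(y)\]
  define a morphism $K^e\to k(y)$ that induces an isomorphism on
  $H^*(X,-)$. Complete it to an exact triangle
  \[K^e\lto k(y)\lto N\lto K^e[1].\]
  Then $N$ is supported in $U$ and $H^*(X,N)=0$. In $\Db(\G_U)$ we have
  $B\cong\calO\cong\omega[-d]$, so \eqref{eq:local} and \eqref{eq:dual}
  give
  \[\Hom(N,B[i])\cong\Hom(N,\omega[i-d])\cong H^{d-i}(X,N)^*=0\]
  for all $i$. The same vanishing holds for $B_\frq$, which is a
  directed colimit of copies of $B$, and hence for $K$. Thus the
  triangle splits and $K$ is a direct summand of $k(y)$. It follows
  that $B/\frq B$ is supported at $y$ only, so $\frq$ is good.

  Proposition~\ref{pr:chart} and Lemma~\ref{le:proper} now show that
  $X$ is a proper scheme. It is regular by Lemma~\ref{le:omega}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:variety}]
  For a scheme of finite type over $k$, the largest coherent ideal that
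  vanishes at all closed points is the nilradical. So
  $\rad\calO_X=0$ if and only if $X$ is reduced. By
  Lemma~\ref{le:comm}, conditions (C1) and (C2) with $\rad M=0$ imply
  (C3). The assertions follow from Theorems~\ref{th:main} and
  \ref{th:serre}, since regular means smooth over an algebraically
  closed field.
\end{proof}

\end{document}
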